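\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\KE}{\mathrm{KE}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Or}{\mathrm{Or}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bM}{\overline{\mathcal{M}}}

\begin{document}
\title{Lipschitz simplicial volume of moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the finite manifold covers of the moduli space $\cM_{g,n}$ have positive Lipschitz simplicial volume for the Teichm\"uller metric, although their ordinary simplicial volume vanishes from complex dimension $3$ on. We bound this invariant from both sides in terms of the Weil--Petersson volume and determine its superexponential growth rate when $n\geq 3g-3$. As a consequence, we obtain a degree theorem for proper Lipschitz maps to moduli space.
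\end{abstract}
\maketitle

\section{Introduction}

Gromov \cite{Gromov} showed that the simplicial volume of a manifold bounds from below the volume of every complete metric with a given lower Ricci bound. For open manifolds this information is often empty: the locally finite simplicial volume $\|M\|_{\mathrm{lf}}$ of a locally symmetric space of $\mathbb Q$-rank at least $3$ is zero \cite{LS}. The remedy is to allow only fundamental cycles whose simplices are uniformly Lipschitz. L\"oh and Sauer \cite{LS} proved that the resulting invariant $\|M\|_\Lip$ is positive for all finite volume locally symmetric spaces of noncompact type, and thereby extended the degree theorem of Connell and Farb \cite{CF}.

We consider the same problem for moduli spaces of curves. Let $\cT$ be the Teichm\"uller space of genus $g$ with $n$ marked points, of complex dimension $N=3g-3+n\geq1$. Let $\Gamma$ be a torsion free subgroup of finite index $d$ in the pure mapping class group, and let $M=\Gamma\backslash\cT$ carry the Teichm\"uller metric. The vanishing result has an exact counterpart.

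\begin{thm}[Ji \cite{Ji}] If $N\geq 3$, then $\|M\|_{\mathrm{lf}}=0$.
\end{thm}

To our knowledge, the counterpart of the positivity result has remained open. The proof in \cite{LS} rests on nonpositive curvature and on comparison with a closed manifold having the same universal cover, and neither is available for $\cT$. We settle the question.

\begin{thm}\label{thm:positive} For all $g$, $n$ and $\Gamma$ as above, $0<\|M\|_\Lip<\infty$.
\end{thm}

In fact, we compare $\|M\|_\Lip$ with the Weil--Petersson volume. Set $\ell=\lceil\log_2 2N\rceil$, and let $k=g$ if $g\leq 1$ and $k=3g-3$ if $g\geq2$. Throughout, $C$ denotes an absolute constant which may change from line to line.

\begin{thm}\label{thm:bounds} We have
$$\frac{N!\,\Vol_\WP(M)}{C^N\,\ell^{N-k}\sqrt{k!}}\ \leq\ \|M\|_\Lip\ \leq\ \Big(\frac4\pi\Big)^N N!\,\Vol_\WP(M).$$
If $n\geq 3g-3$, then also
$$\|M\|_\Lip\ \geq\ (C\ell)^{-N}\,N!\,\Vol_\WP(M).$$
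\end{thm}

The quotient $\|\cM_{g,n}\|_\Lip=\|M\|_\Lip/d$ does not depend on $\Gamma$. The known growth of Weil--Petersson volumes gives the following.

\begin{co}\label{co:growth} As $N\to\infty$ in the range $n\geq 3g-3$,
$$\log\|\cM_{g,n}\|_\Lip=(5g+2n)\log N+O(N\log\log N).$$
For closed surfaces,
$$\tfrac72\, g\log g-O(g)\leq\log\|\cM_{g}\|_\Lip\leq 5g\log g+O(g).$$
\end{co}

We do not determine the leading coefficient for closed surfaces.

The manifold $M$ has a complete K\"ahler--Einstein metric with $\mathrm{Ric}=-1$, which is bi-Lipschitz to the Teichm\"uller metric. We denote its volume by $\Vol_\KE(M)$.

\begin{co}\label{co:degree} Let $Y$ be a complete connected oriented Riemannian $2N$-manifold with $\mathrm{Ric}\geq-1$, and let $f:Y\to M$ be a proper Lipschitz map. Then
$$|\deg f|\leq (C\ell)^N\sqrt{k!}\ \frac{\Vol(Y)}{\Vol_\KE(M)}.$$
If $n\geq3g-3$, the factor $\sqrt{k!}$ can be omitted.
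\end{co}

The bound does not involve the Lipschitz constant of $f$. Taking for $f$ the identity, we get a uniform positive lower bound for the volumes of the Riemannian metrics on $M$ which have $\mathrm{Ric}\geq-1$ and dominate some multiple of the Teichm\"uller metric. For $n\geq 3g-3$, the K\"ahler--Einstein metric has least volume among them up to the factor $(C\ell)^N$.

\subsection*{On the proofs} For the lower bounds we evaluate a bounded cocycle on summable fundamental cycles and identify the result with the integral of a differential form. This is the method used for locally symmetric spaces in \cite{LS}, \cite{KK} and \cite[Section 7]{BKK}. There the identification comes from geodesic straightening. Here we make it in degree $2$, in a complex of cochains adapted to Lipschitz simplices, and then take cup products.

Our degree $2$ classes are the Hodge class and the Euler classes of the tangent lines at the marked points. Their boundedness as classes of the mapping class group is known \cite{DT,Morita}, but this is not enough, since their products of degree $2N$ are zero in $H^{2N}(M)$. We need the cochains relating the bounded cocycles to the Chern forms to be controlled uniformly in the end of $M$. This is obtained from simultaneous uniformization, in the spirit of McMullen's bounded primitive for the Weil--Petersson form \cite{McMullen}.

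The factor $N!$ comes from alternating the cup product, a device used by Bucher for products of surfaces and surface bundles \cite{Bu08,Bu09}. The upper bound and the degree theorem use Gromov's smoothing \cite[Section 2.4]{Gromov}, in the $L^2$ form due to Besson, Courtois and Gallot \cite{BCG}.

\subsection*{Structure of the paper} Section \ref{sec:lip} treats the pairing between bounded cocycles and Lipschitz cycles, and Section \ref{sec:moduli} collects the facts on moduli spaces that we use. The cocycles are constructed in Section \ref{sec:cocycles}. We prove the lower bounds of Theorem \ref{thm:bounds} in Section \ref{sec:lower}, and the upper bound and the corollaries in Section \ref{sec:upper}.

\section{Lipschitz chains and bounded forms}\label{sec:lip}

In this section, $M=\Gamma\backslash\widetilde M$ is any complete connected oriented Riemannian manifold of finite volume and dimension $2N$, with universal cover $\widetilde M$. Coefficients are real.

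A locally finite singular chain $z=\sum a_\sigma\sigma$ is \emph{Lipschitz} if its simplices have a common Lipschitz constant. The number $\|M\|_\Lip$ is the infimum of $\|z\|_1=\sum|a_\sigma|$ over all Lipschitz fundamental cycles. It depends only on the bi-Lipschitz class of the metric and is multiplicative under finite covers.

\subsection{Tame cochains} We call a cochain on the Lipschitz simplices of $M$ \emph{tame} if, for every $L$, it is bounded on the $L$-Lipschitz simplices. Tame cochains form a complex which is closed under cup products. They can be evaluated on Lipschitz cycles $z$ with $\|z\|_1<\infty$. By absolute convergence, the coboundary of a tame cochain vanishes on such a cycle.

Bounded cochains are tame. So is $I(\alpha):\sigma\mapsto\int_\sigma\alpha$ for every smooth form $\alpha$ of bounded pointwise norm, and $I(\alpha)$ is a cocycle if $\alpha$ is closed.

\begin{lemma}\label{lem:cup} If $\alpha$ and $\beta$ are bounded closed forms, then $I(\alpha\wedge\beta)-I(\alpha)\cup I(\beta)$ is the coboundary of a tame cochain.
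\end{lemma}

\begin{proof}
In $\Delta^q\times\Delta^q$, let $D_q$ be the diagonal simplex. Let $A_q$ be the Alexander--Whitney chain $\sum_j[0,\dots,j]\times[j,\dots,q]$, triangulated by shuffles. By acyclic models there are affine $(q+1)$-chains $H_q$ with
$$D_q-A_q=\partial H_q+\sum_i(-1)^i(\partial_i\times\partial_i)_*H_{q-1},$$
where the $\partial_i$ are the face inclusions. Put $h(\sigma)=\int_{(\sigma\times\sigma)_*H_{q-1}}\alpha\times\beta$ for $q=\deg\alpha+\deg\beta$. This cochain is tame. Now push the displayed identity forward by $\sigma\times\sigma$, for a $q$-simplex $\sigma$, and integrate the closed form $\alpha\times\beta$. We obtain $I(\alpha\wedge\beta)-I(\alpha)\cup I(\beta)=\delta h$.
\end{proof}

\subsection{The pairing} A $\Gamma$-invariant function on $\widetilde M^{q+1}$ defines a singular cochain on $M$, by evaluation on the vertices of a lift. We say that a bounded alternating $\Gamma$-invariant cocycle $c:\widetilde M^3\to\mathbb R$ \emph{represents} a bounded closed $2$-form $\alpha$ if $I(\alpha)-c$ is the coboundary of a tame cochain. We write $\Alt$ for the signed average over all permutations of the variables.

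\begin{Prop}\label{prop:pairing} If $c_j$ represents $\alpha_j$ for $1\leq j\leq N$ and $\|M\|_\Lip<\infty$, then
$$\Big|\int_M\alpha_1\wedge\dots\wedge\alpha_N\Big|\leq\|\Alt(c_1\cup\dots\cup c_N)\|_\infty\cdot\|M\|_\Lip.$$
\end{Prop}

\begin{proof}
Let $z$ be a Lipschitz fundamental cycle with $\|z\|_1<\infty$, and let $\alpha=\alpha_1\wedge\dots\wedge\alpha_N$. For a compactly supported smooth function $0\leq\chi\leq1$ we have $\langle I(\chi\alpha),z\rangle=\int_M\chi\alpha$. Letting $\chi$ increase to $1$, dominated convergence on both sides gives $\langle I(\alpha),z\rangle=\int_M\alpha$.

By Lemma \ref{lem:cup} and the hypothesis, $I(\alpha)$ and $c_1\cup\dots\cup c_N$ are cohomologous in the tame complex. The operator $\Alt$ is homotopic to the identity through bounded equivariant operators. Hence $\int_M\alpha=\langle\Alt(c_1\cup\dots\cup c_N),z\rangle$, and the inequality follows.
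\end{proof}

\section{Moduli spaces}\label{sec:moduli}

We return to $M=\Gamma\backslash\cT$. Integrals over $\cM_{g,n}$ and over its Deligne--Mumford compactification $\bM_{g,n}$ are taken in the sense of stacks, so that integrals over $M$ are $d$ times as large.

\subsection{Metrics} By Teichm\"uller's theorem, the balls of the Teichm\"uller metric are contractible. Moreover, every unit tangent vector is tangent to a holomorphic disc $\tau\mapsto[\tau\mu]$, where $\mu$ is a Beltrami differential with $\|\mu\|_\infty=1$. By Royden's theorem the Teichm\"uller metric is the Kobayashi metric. See \cite{Hubbard} for these facts.

The K\"ahler--Einstein metric on $\cT$ is bi-Lipschitz to the Teichm\"uller metric, and on moduli space it has Poincar\'e growth along the boundary. It has bounded geometry on $\cT$: the injectivity radius is bounded below, and the curvature and each of its covariant derivatives are bounded \cite{LSY}. We use it as the Riemannian metric on $M$. Its volume is finite.

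\subsection{Tautological classes} Let $\lambda$ be the Hodge class on $\bM_{g,n}$, let $\Delta$ be the boundary class, and let $\psi$ be the sum of the cotangent classes. The first Mumford class is $\kappa=12\lambda-\Delta+\psi$, and the log canonical class is $13\lambda-\Delta+\psi=\lambda+\kappa$ \cite{ACG}.

The class $\lambda$ is nef. So is $\kappa-\lambda$: it is the pullback of the nef class $11\lambda-\Delta$ of \cite{CH} under the map attaching a fixed curve at every marked point.

The Weil--Petersson form $\omega_\WP$ has class $2\pi^2\kappa$, and $\Vol_\WP(M)=d\,V_{g,n}$ with
$$V_{g,n}=\frac{(2\pi^2)^N}{N!}\int_{\bM_{g,n}}\kappa^N.$$
By \cite[Lemma 3.2]{Mirzakhani} and \cite{ST} respectively,
\begin{equation}\label{eq:WP}
C^{-1}\leq\frac{V_{g,n+1}}{(2g-2+n)V_{g,n}}\leq C
\qquad\text{and}\qquad
C^{-g}\leq\frac{V_{g,0}}{(2g)!}\leq C^g.
\end{equation}

\begin{lemma}\label{lem:KE} $\Vol_\KE(M)\leq(2/\pi)^N\,\Vol_\WP(M)$.
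\end{lemma}

\begin{proof}
The K\"ahler--Einstein volume form has Poincar\'e growth. It therefore defines a singular metric on the log canonical bundle whose curvature is a positive current, equal to $\omega_\KE/2\pi$ away from the boundary. We work on a smooth projective finite cover of $\bM_{g,n}$. By \cite{Boucksom}, the integral of the top power of the absolutely continuous part of such a current is at most the volume of the bundle. For a nef bundle this volume is the top self-intersection. As $\lambda$ and $\kappa-\lambda$ are nef,
\[\Vol_\KE(M)\leq d\,\frac{(2\pi)^N}{N!}\int(\lambda+\kappa)^N\leq d\,\frac{(4\pi)^N}{N!}\int\kappa^N.\qedhere\]
\end{proof}

\subsection{Chern forms}\label{sec:forms} For $g\geq1$, let $\eta$ be the first Chern form of the Hodge bundle with its Hodge metric.

Let $i$ be the index of a marked point, and let $J\subset\{1,\dots,n\}\setminus\{i\}$ satisfy $2g-2+|J|>0$. For a marked surface $(X,p_1,\dots,p_n)$, equip $X_J=X\setminus\{p_j: j\in J\}$ with its complete hyperbolic metric. The lines $T_{p_i}X_J$ form a $\Gamma$-equivariant Hermitian holomorphic line bundle $E_{i,J}$ on $\cT$. Let $\theta_{i,J}$ be the first Chern form of its dual.

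We use the following three integration formulas.
\begin{itemize}
\item[(a)] On a fiber $X_J$, obtained by varying $p_i$ alone, $\theta_{i,J}$ is the area form divided by $2\pi$. Its integral is $2g-2+|J|$.
\item[(b)] For $g\geq 2$, the fiber integral of $\theta_{1,\emptyset}^2$ along $\cM_{g,1}\to\cM_g$ equals $\omega_\WP/2\pi^2$ as a differential form \cite{Wolpert}.
\item[(c)] The integral of the top power of $\eta$ over $\cM_g$, or over $\cM_{1,1}$, is the top self-intersection of $\lambda$ on the compactification \cite[Section 5]{Kollar}.
\end{itemize}

\section{Bounded cocycles for the Chern forms}\label{sec:cocycles}

\subsection{Sections from the circle at infinity} Fix $i$ and $J$, and write $E=E_{i,J}$ and $\theta=\theta_{i,J}$. Consider the universal cover of $X_J$ based at $p_i$. The marking identifies its circle at infinity with a fixed circle $S^1$, on which $\Gamma$ acts by orientation preserving homeomorphisms.

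For $\xi\in S^1$ and $x\in\cT$, let $s_\xi(x)\in E_x$ be the unit vector pointing to $\xi$. For each $x$, the map $\xi\mapsto s_\xi(x)$ is an orientation preserving homeomorphism onto the unit circle of $E_x$. An element $\gamma\in\Gamma$ carries the section $s_\xi$ to $s_{\gamma\xi}$. Using the Chern connection, define real $1$-forms $A_\xi$ by $\nabla s_\xi=2\pi\sqrt{-1}\,A_\xi\, s_\xi$. Then $dA_\xi=\theta$.

\begin{lemma}\label{lem:bounded} The sections $s_\xi$ are smooth. The forms $\theta$ and $A_\xi$ are bounded on $\cT$, uniformly in $\xi$.
\end{lemma}

\begin{proof}
Fix $x$, $\xi$ and a disc $\tau\mapsto[\tau\mu]$ centered at $x$ with $\|\mu\|_\infty=1$. Uniformize $X_J$ by the unit disc $\mathbb D$ so that $p_i$ corresponds to $0$ and $\xi$ to $1$. Lift $\mu$ to $\mathbb D$, and let $\mu^*$ be its reflection in the unit circle. For $\tau,\tau'\in\mathbb D$, let $W_{\tau,\tau'}$ be the quasiconformal homeomorphism of the sphere which fixes $0,1,\infty$ and has Beltrami coefficient $\tau\mu$ in $\mathbb D$ and $\tau'\mu^*$ outside.

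The domains $\Omega_\tau=W_{\tau,0}(\mathbb D)$ form Bers' holomorphic family of universal covers, and the marked point lifts to $0$. Thus the vector $\partial_z$ at $0$ is a holomorphic frame of $E$ along the disc.

The map $F_{\tau,\tau'}=W_{\tau,\tau'}\circ W_{\tau,0}^{-1}$ is conformal on $\Omega_\tau$. By the Ahlfors--Bers theorem it depends holomorphically on $(\tau,\tau')$. Hence $b(\tau,\tau')=F'_{\tau,\tau'}(0)$ is holomorphic and nowhere zero, and $b(0,0)=1$.

For $|\tau|,|\tau'|\leq\frac12$, the maps $W_{\tau,\tau'}$ lie in the compact family of normalized $3$-quasiconformal maps. So $\Omega_\tau$ contains a disc about $0$ of universal radius, on which $F_{\tau,\tau'}$ is universally bounded. Cauchy's estimates now bound $b$, and then the first and second derivatives of $\log b$ at $(0,0)$, by universal constants.

Finally, $W_{\tau,\bar\tau}$ commutes with the reflection. Hence $F_{\tau,\bar\tau}$ is the Riemann map $\Omega_\tau\to\mathbb D$ fixing $0$ and $1$, and
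$$\|\partial_z\|=2|b(\tau,\bar\tau)|,\qquad s_\xi=\frac{\partial_z}{2b(\tau,\bar\tau)}.$$
It follows that $A_\xi$ and the $(1,1)$-form $\theta$ are universally bounded on every complex line in $T_x\cT$, which proves the bounds. The same formulas, with several Beltrami differentials in place of $\mu$, show that $s_\xi$ is real analytic.
\end{proof}

\subsection{The Euler cocycles} Let $\Or:(S^1)^3\to\{-1,0,1\}$ be the orientation cocycle. Let $\nu_x$ be the probability measure on $S^1$ corresponding to the angle measure on $E_x$. Define
$$e_{i,J}(x_0,x_1,x_2)=\frac12\int\Or(\xi_0,\xi_1,\xi_2)\,d\nu_{x_0}(\xi_0)\,d\nu_{x_1}(\xi_1)\,d\nu_{x_2}(\xi_2).$$
This is a bounded alternating $\Gamma$-invariant cocycle on $\cT$. We call it an \emph{Euler cocycle}.

\begin{Prop}\label{prop:euler} The cocycle $e_{i,J}$ represents $\theta_{i,J}$.
\end{Prop}

\begin{proof}
For $\xi\neq\xi'$, the sections $s_\xi$ and $s_{\xi'}$ are everywhere distinct. So $s_{\xi'}=\exp(2\pi\sqrt{-1}\,u_{\xi\xi'})s_\xi$ for a smooth function $u_{\xi\xi'}:\cT\to(0,1)$, and $A_{\xi'}=A_\xi+du_{\xi\xi'}$. For a Lipschitz path $\sigma$ from $x_0$ to $x_1$, set
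$$h(\sigma;\xi_0,\xi_1)=\int_\sigma A_{\xi_0}+u_{\xi_0\xi_1}(x_1)-\frac12 .$$

Now let $\sigma$ be a Lipschitz triangle with vertices $x_0,x_1,x_2$, and let $\xi_0,\xi_1,\xi_2$ be distinct. The alternating sum of $h$ over the three edges is
$$\int_{\partial\sigma}A_{\xi_0}+\big(u_{\xi_0\xi_1}+u_{\xi_1\xi_2}-u_{\xi_0\xi_2}\big)(x_2)-\frac12
=\int_\sigma\theta-\frac12\Or(\xi_0,\xi_1,\xi_2).$$
Indeed, the term in parentheses is $0$ for a positive triple and $1$ for a negative one.

Let $h(\sigma)$ be the integral of $h(\sigma;\xi_0,\xi_1)$ against $\nu_{x_0}\otimes\nu_{x_1}$. The measures have no atoms, so $\delta h=I(\theta)-e_{i,J}$. The cochain $h$ is $\Gamma$-invariant, and it is tame by Lemma \ref{lem:bounded}.
\end{proof}

\subsection{The Hodge cocycle}

\begin{Prop}\label{prop:hodge} For $g\geq 1$, the form $\eta$ is bounded, and it is represented by a cocycle $c$ with $\|c\|_\infty\leq g$.
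\end{Prop}

\begin{proof}
The period map from $\cT$ to the Siegel space of genus $g$ is equivariant and holomorphic. It does not increase Kobayashi distances, so it is Lipschitz. The form $\eta$ is the pullback of an invariant K\"ahler form $\eta_0$, and is therefore bounded.

Let $c(x_0,x_1,x_2)$ be the integral of $\eta_0$ over the geodesic triangle spanned by the three period points. On each factor of a maximal polydisc, $\eta_0$ is the hyperbolic area form divided by $4\pi$. The theorem of Domic and Toledo \cite{DT} thus gives $|c|\leq g/4$.

For a Lipschitz path $\sigma$, let $h(\sigma)$ be the integral of $\eta_0$ over the geodesic homotopy between the image of $\sigma$ and the geodesic with the same endpoints. Since Siegel space is nonpositively curved, $h$ is tame. Stokes' theorem gives $\delta h=\pm(I(\eta)-c)$.
\end{proof}

\section{Cup products and the lower bounds}\label{sec:lower}

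\subsection{The norm of an alternated product}

\begin{lemma}\label{lem:norm} Let $c$ be an alternating $2$-cocycle on $\cT$ with $\|c\|_\infty\leq B$, let $0\leq r\leq N$, and let $e_1,\dots,e_{N-r}$ be Euler cocycles, not necessarily distinct. Then
$$\|\Alt(c^{\cup r}\cup e_1\cup\dots\cup e_{N-r})\|_\infty\leq\frac{2^N}{(2N)!}\Big(\frac{N\ell}{2}\Big)^{N-r}\,r!\,\Big(\frac{2N^2B^2}{r}\Big)^{r/2},$$
where the last factor is $1$ if $r=0$.
\end{lemma}

\begin{proof}
Fix $x_0,\dots,x_{2N}\in\cT$, and let $(\epsilon_p)$ be the standard basis of $\mathbb R^{2N}$. To an alternating $2$-cocycle $c'$ we associate the bivector
$$a(c')=\sum_{1\leq p<q\leq2N}c'(x_0,x_p,x_q)\,\epsilon_p\wedge\epsilon_q .$$
Identifying $\Lambda^{2N}\mathbb R^{2N}$ with $\mathbb R$, we claim that
\begin{equation}\label{eq:wedge}
\Alt(c_1\cup\dots\cup c_N)(x_0,\dots,x_{2N})=\frac{2^N}{(2N)!}\,a(c_1)\wedge\dots\wedge a(c_N).
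\end{equation}
To see this, write $c_j=\delta b_j$ with $b_j=c_j(x_0,\cdot,\cdot)$, and expand the cup product. A term which omits two of the $2N+1$ variables is killed by $\Alt$. For each $p$, exactly one term omits the $p$-th variable alone, and it has sign $(-1)^p$. These $2N+1$ terms have the same alternation. Since $b_j(x_0,\cdot)=0$, their total is
$$\frac1{(2N)!}\sum_{\rho\in\mathrm{Sym}(2N)}\mathrm{sign}(\rho)\prod_{j=1}^N b_j(x_{\rho(2j-1)},x_{\rho(2j)}),$$
which proves (\ref{eq:wedge}).

For an Euler cocycle $e$, the bivector $a(e)$ is an average of bivectors $\frac12\sum_{p\prec q}\epsilon_p\wedge\epsilon_q$, where $\prec$ is a linear order on $\{1,\dots,2N\}$. Cut the ordered set into two halves $P\prec Q$. The pairs separated by the cut contribute the decomposable bivector $\frac12(\sum_P\epsilon_p)\wedge(\sum_Q\epsilon_q)$, of Euclidean norm at most $(|P|+|Q|)/4$. Repeat this inside each half. There are $\ell$ rounds, and each contributes total norm at most $N/2$. Hence $a(e)$ is a sum of decomposable bivectors of total norm at most $N\ell/2$.

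It remains to bound $a(c)^r\wedge w$ for a decomposable unit $(2N-2r)$-vector $w$. Project $a(c)$ to the $2r$-dimensional orthogonal complement of $w$. In a suitable orthonormal basis the projection is $\sum_{j=1}^r t_j\,v_j\wedge v_j'$, with $\sum t_j^2\leq|a(c)|^2\leq2N^2B^2$. Then
\[|a(c)^r\wedge w|=r!\prod_j|t_j|\leq r!\,(2N^2B^2/r)^{r/2}.\qedhere\]
\end{proof}

\subsection{Proof of the lower bounds of Theorem \ref{thm:bounds}}
We may assume that $\|M\|_\Lip<\infty$. Let $n_0$ be $3$, $1$ or $0$ according as $g=0$, $g=1$ or $g\geq2$, so that $\cM_{g,n_0}$ has dimension $k$. Put
$$K=\int_{\bM_{g,n_0}}\kappa^k,\qquad Q=\prod_{j=n_0}^{n-1}(2g-2+j),\qquad\theta_i=\theta_{i,\{1,\dots,i-1\}}\quad(i>n_0).$$
By (\ref{eq:WP}),
\begin{equation}\label{eq:compare}
\Vol_\WP(M)\leq C^N\,d\,Q\,K/k!.
\end{equation}
All the forms below are bounded, hence integrable, so Fubini's theorem applies.

\smallskip
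\emph{The general bound.} Forget the points $p_n,\dots,p_{n_0+1}$ one at a time. By (a) and (c) of Section \ref{sec:forms},
$$\int_M\eta^k\wedge\theta_{n_0+1}\wedge\dots\wedge\theta_n=d\,Q\int_{\bM_{g,n_0}}\lambda^k.$$
For $g\geq2$, the class $12\lambda-\kappa$ is effective on $\bM_g$, and $\lambda$ and $\kappa$ are nef. Hence $\int\lambda^k\geq12^{-k}K$. For $g\leq1$ we have $\int\lambda^k=K$. By (\ref{eq:compare}), the integral is therefore at least $C^{-N}k!\,\Vol_\WP(M)$.

Propositions \ref{prop:euler} and \ref{prop:hodge} provide cocycles representing the $N$ factors. Apply Lemma \ref{lem:norm} with $r=k$ and $B=g\leq k$. Since $N^N/(2N)!\leq e^N/N!$ and $k^k\leq e^kk!$, their alternated product has norm at most
$$C^N\ell^{N-k}\,k!\sqrt{k!}\,/N!.$$
Proposition \ref{prop:pairing} now gives the first lower bound. For $g\leq1$ it contains the second.

\smallskip
\emph{The case $g\geq2$ and $n\geq k$.} Here we can use Euler cocycles only. Consider the form
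$$\alpha=\theta_{1,\emptyset}^2\wedge\dots\wedge\theta_{k,\emptyset}^2\wedge\theta_{k+1}\wedge\dots\wedge\theta_n,$$
which has $k+n=N$ factors of degree $2$. The space $\cM_{g,k}$ has full measure in the $k$-fold fiber product of the universal curve over $\cM_g$. Hence (a) and (b) give
$$\int_M\alpha=d\,K\prod_{j=k}^{n-1}(2g-2+j)\geq\frac{d\,Q\,K}{(2k)^k}\geq C^{-N}\Vol_\WP(M).$$
By Lemma \ref{lem:norm} with $r=0$, the corresponding alternated product has norm at most $(C\ell)^N/N!$. Proposition \ref{prop:pairing} gives the second lower bound. \qed

\section{Smoothing and the upper bound}\label{sec:upper}

\subsection{Filling simplices}

\begin{lemma}\label{lem:fill} One can assign to every tuple $(x_0,\dots,x_q)$ in $\cT$ a Lipschitz simplex with these vertices, $\Gamma$-equivariantly and compatibly with faces, so that its Lipschitz constant is bounded in terms of $q$ and the diameter of the tuple.
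\end{lemma}

\begin{proof}
For $q=1$ use minimizing geodesics. Since $\Gamma$ acts freely on tuples, it suffices by induction to show that every $L$-Lipschitz map $\partial\Delta^q\to\cT$ has an extension whose Lipschitz constant is bounded in terms of $L$ and $q$. Teichm\"uller balls are contractible, so there is a continuous extension inside a ball whose radius depends only on $L$.

Suppose that $\varphi_j$ is a sequence of $L$-Lipschitz maps for which the best constants tend to infinity. By bounded geometry, a subsequence of the manifolds $\cT$, pointed on the images of the $\varphi_j$, converges smoothly. We may thus regard the $\varphi_j$ and their continuous extensions as maps to one compact domain of the limit, changing Lipschitz constants by a bounded factor.

A further subsequence converges uniformly to a Lipschitz map $\varphi$. For large $j$, short geodesics give uniformly Lipschitz homotopies from $\varphi_j$ to $\varphi$. So $\varphi$ is null-homotopic and has a Lipschitz extension. Together with the homotopies, this yields uniformly Lipschitz extensions of the $\varphi_j$, a contradiction.
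\end{proof}

\subsection{The smoothed cycle}

\begin{Prop}\label{prop:smooth} Let $m=2N$, and let $f:Y\to M$ be as in Corollary \ref{co:degree}, with $\deg f\neq0$. Then
$$|\deg f|\cdot\|M\|_\Lip\leq\sqrt{m!}\ \Vol(Y).$$
\end{Prop}

\begin{proof}
Let $\Pi=\pi_1(Y)$, and let $\tilde f:\widetilde Y\to\cT$ be an equivariant lift.

We first construct a partition of unity. The hyperbolic $m$-space with $\mathrm{Ric}=-1$ has bottom of spectrum $(m-1)/4$. Choose $R$ so that its ball of radius $R$ has first Dirichlet eigenvalue at most $m/4$. Let $\phi$ be the radial profile of the first eigenfunction, extended by zero. By the proof of Cheng's comparison theorem \cite{Cheng}, for every $y\in\widetilde Y$,
\begin{equation}\label{eq:cheng}
\int_{\widetilde Y}\phi'(d(y,x))^2\,dx\leq\frac m4\int_{\widetilde Y}\phi(d(y,x))^2\,dx.
\end{equation}
Let $u_y$ be the function $\phi(d(y,\cdot))$, normalized to have $L^2$-norm $1$.

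Lift a locally finite partition of $Y$ into small Borel sets. This gives a $\Pi$-invariant partition $(B_v)_{v\in P}$ of $\widetilde Y$ into sets of diameter at most $1$, indexed by an invariant set $P$ of points $v\in B_v$. The functions $p_v(y)=\int_{B_v}u_y^2$ form an equivariant, locally finite and locally Lipschitz partition of unity. Each $p_v$ vanishes at distance greater than $R+1$ from $v$. By the Cauchy--Schwarz inequality and (\ref{eq:cheng}), for almost every $y$,
\begin{equation}\label{eq:fisher}
\sum_{p_v(y)>0}\frac{|\nabla p_v|^2}{p_v}\leq4\int_{\widetilde Y}|\nabla_yu_y(x)|^2\,dx\leq m.
\end{equation}

Next we construct the cycle. For $\mathbf v=(v_0,\dots,v_q)\in P^{q+1}$, let $\omega_{\mathbf v}$ be the alternation in $\mathbf v$ of the form $p_{v_0}\,dp_{v_1}\wedge\dots\wedge dp_{v_q}$. Let $[\mathbf v]$ be the simplex that Lemma \ref{lem:fill} assigns to $(\tilde fv_0,\dots,\tilde fv_q)$. On smooth $q$-simplices $\sigma$ of $\widetilde Y$ of diameter at most $1$, define
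$$S(\sigma)=\sum_{\mathbf v}\Big(\int_\sigma\omega_{\mathbf v}\Big)[\mathbf v].$$
By Stokes' theorem and the identity $\sum p_v=1$, this is an equivariant chain map preserving the augmentation. Since $f$ is Lipschitz, the simplices which occur in a given degree are uniformly Lipschitz and lie within bounded distance of $\tilde f(\sigma)$.

As Teichm\"uller balls are contractible, there is an equivariant chain homotopy from $S$ to $\tilde f_*$ which also stays within bounded distance of $\tilde f(\sigma)$. Since $f$ is proper, both $S$ and this homotopy descend to locally finite chains. Apply $S$ to a fine smooth triangulation of $Y$. We obtain a Lipschitz cycle $z$ representing $\deg f\cdot[M]$, with
$$\|z\|_1\leq\int_Y\ \sum_{\mathbf v\in P^{m+1}}|\omega_{\mathbf v}|.$$

Finally we estimate the integrand at a point $y$. Let $Z_0,\dots,Z_m$ be independent random vectors in $T_y\widetilde Y$, each equal to $\nabla p_v/p_v$ with probability $p_v(y)$. They have mean zero, and by (\ref{eq:fisher}) their covariance matrix $\Sigma$ has trace at most $m$. Hence $\det\Sigma\leq1$. Let $D$ be the determinant with columns $(1,Z_j)$. The integrand equals $\mathbb E|D|/(m+1)$, and the Cauchy--Binet formula gives $\mathbb E D^2=(m+1)!\det\Sigma$. So the integrand is at most $\sqrt{m!}$.
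\end{proof}

\subsection{Proofs of the remaining statements}
Apply Proposition \ref{prop:smooth} to the identity of $M$ with its K\"ahler--Einstein metric. Since $\sqrt{(2N)!}\leq2^NN!$, Lemma \ref{lem:KE} gives
$$\|M\|_\Lip\leq2^NN!\,\Vol_\KE(M)\leq(4/\pi)^NN!\,\Vol_\WP(M).$$
This completes the proof of Theorem \ref{thm:bounds}, and hence of Theorem \ref{thm:positive}.

By (\ref{eq:WP}) we have $V_{g,n}=e^{O(N)}(2g-2+n)!$, uniformly in $g$ and $n$. Corollary \ref{co:growth} now follows from Theorem \ref{thm:bounds} and Stirling's formula; note that $k=N$ when $n=0$.

For Corollary \ref{co:degree} we may assume $\deg f\neq0$. Proposition \ref{prop:smooth} gives
$$|\deg f|\leq2^NN!\,\Vol(Y)/\|M\|_\Lip,$$
and it remains to insert the lower bounds of Theorem \ref{thm:bounds} and Lemma \ref{lem:KE}. \qed

\end{document}
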